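\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\Var}{Var}

\title{A law of large numbers for random reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reduced word of a permutation $w\in S_n$ is a shortest sequence of nearest-neighbor swaps with
product $w$. Sorting networks are the reduced words of $n\cdots21$. Choose a reduced word
$(s_1,\dots,s_\ell)$ with probability proportional to $c_{s_1}\cdots c_{s_\ell}$, where the weights
$c_k$ are strictly concave in $k$. We prove that, for \emph{every} permutation, the empirical
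distribution of the particle trajectories is asymptotically deterministic. This covers the measures
proportional to $(s_1\cdots s_\ell)^\alpha$ for all $0<\alpha<1$, even if $\alpha\to0$ with
$\alpha n\to\infty$, but not the uniform measure itself. The proof rests on a sharp spectral gap
for a flip dynamics on wiring diagrams. As a consequence, volume-weighted random pipe dreams of an
arbitrary permutation also have a deterministic shape.
\end{abstract}

\section{Introduction}

Write $\sigma_k$ for the \df{swap} $(k\ k\!+\!1)$ in the symmetric group $S_n$, $n\ge2$. A
\df{reduced word} of $w\in S_n$ is a sequence $(s_1,\dots,s_\ell)$ of minimal length such that
$\sigma_{s_1}\cdots\sigma_{s_\ell}=w$. It moves $n$ labeled particles: after $i$ swaps, particle
$r$ is at position $X_r(i)=(\sigma_{s_1}\cdots\sigma_{s_i})^{-1}(r)$. No two particles are swapped
twice, so $\ell\le\binom n2$. The \df{trajectory} of particle $r$ is
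\[
x_r(t)=X_r(\lfloor \ell t\rfloor)/n,\qquad 0\le t\le1 .
\]
Reduced words of the reverse permutation are called \df{sorting networks}.

Angel, Holroyd, Romik and Vir\'ag \cite{AHRV} conjectured that a uniformly random sorting network
has a deterministic global shape, in which the trajectories are sine curves. The local structure
was studied by Angel, Gorin and Holroyd \cite{AGH} and later in \cite{ADHV,GR}, and the conjecture
was proved by Dauvergne \cite{D}. All of these works depend on the Edelman--Greene bijection
\cite{EG} with standard Young tableaux of a single shape. Dauvergne \cite{D} raises the question of
other permutations, and points out that the methods do not carry over. The question contains the
limit shape problem for standard Young tableaux of skew shape (see e.g.\ \cite{PR,Sun}), which is
the case of $321$-avoiding permutations \cite{BJS}. We know of no measure on reduced words for
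which a law of large numbers has been established for all permutations. We prove one for a large
family of measures.

Given positive weights $c_1,\dots,c_{n-1}$, a \df{$c$-random} reduced word of $w$ is one chosen
with probability proportional to $c_{s_1}\cdots c_{s_\ell}$. Put $c_0=c_n=0$. For $0<\kappa\le1$,
call the weights \df{$\kappa$-concave} if
\[
2c_k-c_{k-1}-c_{k+1}\ \ge\ \frac{\kappa}{n^2}\,\max_j c_j\qquad(0<k<n).
\]
For example, $c_k=1+\kappa\,k(n-k)/n^2$ is $\kappa$-concave. The weights $c_k=k^\alpha$ with
$0<\alpha<1$ are $\alpha(1-\alpha)$-concave. They interpolate between the uniform measure and
Macdonald's distribution, which was studied by Young \cite{Y}.

The global shape of a reduced word is recorded by the functions
\[
F(t,z)=\frac1n\,\#\bigl\{r:\ x_r(t_i)\le z_i\text{ for }i=1,\dots,d\bigr\},
\qquad t,z\in[0,1]^d .
\]
The case $d=2$, $t_1=0$ describes the permutation matrices at all intermediate times.

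\begin{theorem}\label{th_lln}
For each $d$ there are constants $C_1,C_2>0$ such that the following holds. For every $n$, every
$w\in S_n$, all $\kappa$-concave weights $c$ and all $0<\delta<1$, a $c$-random reduced word of $w$
satisfies
\[
\P\Bigl(\sup_{t,z}\,\bigl|F(t,z)-\E F(t,z)\bigr|>\delta\Bigr)
\le C_1\,\delta^{-3d}\exp\bigl(-C_2\,\delta^4\sqrt{\kappa n}\bigr).
\]
\end{theorem}

Nothing is assumed about $w$, and the weights may tend to a constant, as long as
$\kappa n\to\infty$.

The theorem also constrains each individual particle. Define the distance between two space-time
points $(t,z)$ and $(t',z')$ as the fraction of particles for which exactly one of $x_r(t)\le z$
and $x_r(t')\le z'$ holds. This distance is additive along each trajectory, because two particles
swap at most once. By Theorem~\ref{th_lln} it is uniformly close to its mean. So, with high
probability, all $n$ trajectories are approximate geodesics of one deterministic pseudometric. For
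uniform sorting networks, the sine curves arise in \cite{D} as the curves crossed by the fewest
particles.

Two things are not proved here. The uniform measure corresponds to $\kappa=0$, and for general $w$
its law of large numbers remains open. (If $w$ avoids $321$, then all its reduced words use the
same multiset of letters, so the theorem does apply to the uniform measure, with $\kappa=1$.) Also,
we do not identify the deterministic shape $\E F$, or show that it converges when the permutation
matrices of $w$ do.

Theorem~\ref{th_lln} comes from the next result, which says that the trajectories fluctuate on no
larger a scale than $n$ independent ones would.

\begin{theorem}\label{th_conc}
Let $G$ be a real function of $n$-tuples of integrable functions on $[0,1]$, such that
\[
|G(x)-G(x')|\le\sum_{r=1}^n\int_0^1|x_r(t)-x'_r(t)|\,dt .
\]
Let $x$ be the trajectories of a $c$-random reduced word of any $w\in S_n$, where $c$ is
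$\kappa$-concave. Then for all $u\ge0$,
\[
\P\Bigl(|G(x)-\E G(x)|\ge 4+2u\sqrt{n/\kappa}\Bigr)\le4e^{-u}.
\]
\end{theorem}

Our substitute for the Edelman--Greene bijection is a Poincar\'e inequality, which we now describe.
Fix $w$, a word $Q=(q_1,\dots,q_M)$ in the letters $1,\dots,n-1$, and weights $p_j>0$ on the
\df{sites} $j=1,\dots,M$. A \df{state} is a set $A$ of sites such that $(q_j)_{j\in A}$ is a
reduced word of $w$. We assume that states exist, and give them the probabilities
\[
\pi(A)=Z^{-1}\prod_{j\in A}p_j .
\]
Draw a state as $n$ wires running from left to right, labeled by their initial positions, with
position $1$ at the bottom. At site $j$ the wires in positions $q_j$ and $q_j+1$ meet. They cross
if $j\in A$. Otherwise they only touch, and $j$ is a \df{contact}. Two wires are \df{inverted} if
they cross somewhere; this depends only on $w$. A contact $j$ is \df{active} if its wires are
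inverted. In that case let $j'\in A$ be the site where they cross, and put
$A^j=(A\cup\{j\})\setminus\{j'\}$. This is again a state. We call the unordered pair
$\phi=\{A,A^j\}$ a \df{flip}, and set $\pi_\phi=\pi(A)p_j=\pi(A^j)p_{j'}$.

A \df{chamber} $V$ at level $k$ is a pair $i<j$ of consecutive occurrences of the letter $k$ in
$Q$. Its \df{curvature} is
\[
K(V)=p_i+p_j-\sum_{i<l<j:\ |q_l-k|=1}p_l .
\]
The wires \df{below} $V$ are those in positions $1,\dots,k$ between the sites $i$ and $j$. The
\df{lens} of a flip $\phi$ consists of the chambers for which this set of wires differs in the two
states. We write $|\phi|$ for the number of chambers in the lens and $b_\phi$ for their total
curvature.

\begin{theorem}\label{th_gap}
If every chamber has positive curvature, then every real function $G$ of the state satisfies
\begin{equation}\label{poincare}
\Var_\pi G\ \le\sum_{\phi=\{A,A'\}}\frac{\pi_\phi}{b_\phi}\,\bigl(G(A)-G(A')\bigr)^2 .
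\end{equation}
If $w$ is the reverse permutation and there are at least two states, then equality holds for some
nonconstant $G$.
\end{theorem}

States are complements of facets of the subword complexes of Knutson and Miller \cite{KM}. The
picture of contacts and flips, and the roots, greedy states and brick vectors used below, come from
\cite{PP,CLS,PS,PSt}. Inequality \eqref{poincare} is modeled on Izmestiev's theorem on graphs of
convex polytopes \cite{I} (see also \cite{NSS,SvH}), although our flip graphs need not be graphs of
polytopes. We prove it by squaring the generator and grouping the terms by faces of codimension
two, a method which goes back to Garland \cite{Ga}; see \cite{CL} for a recent version and
\cite{LLO} for related results on linear extensions. Concave weights on the levels also appear in
Wilson's work on lozenge tilings and linear extensions \cite{W}.

As an application we treat the objects that index the monomials of Schubert polynomials \cite{BB}.
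A reduced \df{pipe dream} of $w$ is a set $D$ of cells $(i,j)$, with $i,j\ge1$ and $i+j\le n$, whose
letters $i+j-1$ form a reduced word of $w$. The rows $i=1,2,\dots$ are read in order, each by
decreasing $j$. Let $w_i$ be the product of the swaps in the first $i$ rows. The \df{height
function} of $D$ is
\[
H(i,k,a)=\frac1n\,\#\{r\le a:\ w_i^{-1}(r)\le k\},\qquad 0\le i<n,\quad 1\le k,a\le n .
\]
The requirement that no two wires cross twice is nonlocal, and has been an obstacle to the
asymptotic study of such models; see \cite{APP}. We use the analogue of the $q^{\rm volume}$
measure on plane partitions.

\begin{theorem}\label{th_pipe}
Fix $\theta\ne0$. There are constants $C_3,C_4>0$ such that the following holds for every $n$,
every $w\in S_n$ and all $0<\delta<1$. If a pipe dream $D$ of $w$ is chosen with probability
proportional to $\exp\bigl(\frac\theta n\sum_{(i,j)\in D}(j-i)\bigr)$, then
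\[
\P\bigl(\max|H-\E H|>\delta\bigr)\le C_3\,\delta^{-3}\exp\bigl(-C_4\,\delta^3\sqrt n\bigr).
\]
\end{theorem}

Section~2 collects the basic facts about flips, and Section~3 examines words with only two
contacts. Section~4 contains the proof of Theorem~\ref{th_gap} and a concentration inequality for
states. Theorems~\ref{th_conc} and \ref{th_lln} are proved in Section~5, and Theorem~\ref{th_pipe}
in Section~6.

\section{Wiring diagrams and flips}

Let $\e_1,\dots,\e_n$ be the standard basis of $\R^n$. A \df{root} is a vector $\e_r-\e_{r'}$ with
$r\neq r'$. It is \df{positive} if $r<r'$, and \df{negative} otherwise. If $j$ is a contact of $A$
with lower wire $r$ and upper wire $r'$, put $\rho(A,j)=\e_r-\e_{r'}$. This root is negative exactly
when the two wires have already crossed. Let $u_V(A)\in\{0,1\}^n$ be the indicator vector of the
wires below the chamber $V$, and define
\[
B(A)=\sum_{j\notin A}p_j\,\rho(A,j).
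\]

\begin{lemma}\label{lem_flip}
Let $j$ be an active contact of $A$ whose wires cross at $j'$. Put $\beta=\rho(A,j)$ and
$\phi=\{A,A^j\}$.
\begin{enumerate}
\item The set $A^j$ is a state, $\rho(A^j,j')=-\beta$, and flipping $j'$ in $A^j$ returns $A$.
\item For a contact $l\ne j$ of $A$, let $a_\phi(l)=\langle\rho(A,l),\beta\rangle$ if $l$ lies
between $j$ and $j'$, and $a_\phi(l)=0$ otherwise. Then
$\rho(A^j,l)=\rho(A,l)-a_\phi(l)\beta$. The number $a_\phi(l)$ is the same when computed from
$A^j$.
\item The lens of $\phi$ is nonempty, and $u_V(A)-u_V(A^j)=\beta$ for every $V$ in it.
\item We have $B(A)-B(A^j)=b_\phi\beta$, and
\begin{equation}\label{b_formula}
b_\phi=p_j+p_{j'}+\sum_{l\notin A\cup\{j\}}a_\phi(l)\,p_l .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\e_r-\e_{r'}$. In $A$, wire $r$ stays below wire $r'$ between the sites $j$ and $j'$.
The diagram of $A^j$ is obtained by exchanging these two wires along that stretch. The final
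permutation and the number of crossings do not change, which gives (1).

Exchanging the coordinates $r$ and $r'$ is the reflection $v\mapsto v-\langle v,\beta\rangle\beta$.
It negates the inner product with $\beta$, and the root of the reverse flip is $-\beta$. This gives
(2).

If $u_V$ changes, then in $A$ wire $r$ is below $V$ and wire $r'$ is not, so the change is $\beta$.
Let $k$ be the letter at the earlier of the sites $j,j'$. Just after that site, the set of wires in
positions $1,\dots,k$ differs in the two states. It is the same at the end of $Q$, so $k$ occurs
again, and the resulting chamber is in the lens. This gives (3).

For (4), let $u^{k,l}$ be the indicator of the wires in positions $1,\dots,k$ after $l$ sites. With
$k=q_l$ we have
\[
u^{k,l-1}+u^{k,l}-u^{k-1,l}-u^{k+1,l}=
\begin{cases}\rho(A,l)&\text{if }l\notin A,\\0&\text{if }l\in A.\end{cases}
\]
Each vector on the left is either some $u_V(A)$ or is the same in all states. Multiplying by $p_l$
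and summing over $l$ yields
\[
B(A)=B_0+\sum_VK(V)\,u_V(A),
\]
where $B_0$ does not depend on $A$. Now (3) shows that $B(A)-B(A^j)=b_\phi\beta$. Computing the
same difference from the definition of $B$, using (1) and (2), gives \eqref{b_formula}.
\end{proof}

Call the move from $A$ to $A^j$ \df{forward} if $j>j'$, that is, if $\rho(A,j)$ is negative. Call
it \df{backward} otherwise.

\begin{lemma}\label{lem_greedy}
Exactly one state has no forward move, and exactly one has no backward move. Any two states are
connected by flips.
\end{lemma}

\begin{proof}
A forward move increases $\sum_{j\in A}j$. So states of both kinds exist, and connectivity will
follow from uniqueness. Let $A\ne A'$ be states.

Let $j$ be the last site where they differ, say $j\in A'\setminus A$. Just after $j$ the wires are
in the same order in both states, and in $A'$ the two wires at $j$ have just crossed. Hence
$\rho(A,j)$ is negative, and $A$ has a forward move.

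Next let $j$ be the first site where they differ, say $j\in A'\setminus A$. The same two wires meet
at $j$ in both states. They are inverted and have not yet crossed, so $A$ has a backward move.
\end{proof}

\section{Some properties of words with two contacts}

From now on all chambers have positive curvature, so that $b_\phi>0$ for every flip.

Let $P$ be a set of $\ell+2$ sites that contains a state. Let $\Gamma_P$ be the graph formed by the
states contained in $P$ and the flips between them. Each such state has two contacts in $P$, and
Lemma~\ref{lem_greedy} applies to the subword $(q_j)_{j\in P}$. Hence $\Gamma_P$ is a path or a
cycle. Suppose that it has $L\ge1$ edges. List its states in order as $A_0,\dots,A_L$, with
$A_L=A_0$ and indices read modulo $L$ in the case of a cycle.

Let $\phi_i=\{A_{i-1},A_i\}$ and $b_i=b_{\phi_i}$, computed in the full word $Q$. Let $\beta_i$ be
the root of the contact of $A_{i-1}$ that is flipped to reach $A_i$. Let $a_i=a_{\phi_i}(l)$, where
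$l$ is the contact in $P$ common to these two states. In a path, each end state has one inactive
contact in $P$. We denote its root by $-\beta_0$ for $A_0$ and by $\beta_{L+1}$ for $A_L$.

In all cases the two contacts of $A_i$ in $P$ have roots $-\beta_i$ and $\beta_{i+1}$. The common
contact $l$ has root $-\beta_{i-1}$ in $A_{i-1}$ and root $\beta_{i+1}$ in $A_i$. So
Lemma~\ref{lem_flip}(2) gives
\begin{equation}\label{recurrence}
\beta_{i-1}+a_i\beta_i+\beta_{i+1}=0\qquad(1\le i\le L).
\end{equation}
Thus the $\beta_i$ span a line or a plane. If they span a plane, then $\det(\beta_i,\beta_{i+1})$
does not depend on $i$, and we choose coordinates in the plane that make it equal to $1$.

For $y\in\R^L$ define
\[
J_P(y)=\sum_{i=1}^La_iy_i^2+2\sum_iy_iy_{i+1},
\]
where the second sum is over $1\le i<L$ for a path and over $1\le i\le L$ for a cycle.

\begin{lemma}\label{lem_path}
If $\Gamma_P$ is a path, then $J_P(y)\le0$ for all $y$.
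\end{lemma}

\begin{proof}
The roots $\beta_1,\dots,\beta_L$ belong to inverted pairs of wires, while $\beta_0$ and
$\beta_{L+1}$ do not. In particular the roots span a plane.

The two ends of the path are the two exceptional states of Lemma~\ref{lem_greedy}. So the moves
$A_{i-1}\to A_i$ are all forward or all backward, and $\beta_1,\dots,\beta_L$ have the same sign.
They therefore lie in an open half-plane. Since they turn strictly counterclockwise, no two are
parallel. A plane contains at most three roots up to sign, and one of these is $\beta_0$. Hence
$L\le2$.

Each $a_i$ is zero or the inner product of two non-parallel roots, so $a_i\in\{-1,0,1\}$. Suppose
that $a_i=1$, and write $\beta_i=\e_r-\e_{r'}$. Then $A_{i-1}$ has a contact between the two sites
of the flip whose root is $\e_r-\e_v$ or $\e_v-\e_{r'}$, for a third wire $v$. At that contact $v$
lies between $r$ and $r'$. But $r$ and $r'$ are adjacent at both sites of the flip, so $v$ must
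enter and leave the region between them. It cannot cross either wire twice, so it crosses both.
Then every root in our plane belongs to an inverted pair, which is false for $\beta_0$. Thus
$a_i\in\{-1,0\}$.

This settles the case $L=1$. If $L=2$, then $a_1=0$ would give $\beta_2=-\beta_0$ by
\eqref{recurrence}, and $a_2=0$ would give $\beta_1=-\beta_3$. Both are impossible, so
$J_P(y)=-(y_1-y_2)^2$.
\end{proof}

\begin{lemma}\label{lem_cycle}
If $\Gamma_P$ is a cycle, then $J_P(y)\le0$ whenever $\sum_ib_iy_i=0$.
\end{lemma}

\begin{proof}
Summing Lemma~\ref{lem_flip}(4) around the cycle gives
\begin{equation}\label{closed}
\sum_ib_i\beta_i=0 .
\end{equation}

Suppose first that the roots span a line. Then one pair of wires meets at three sites
$j_1<j_2<j_3$ of $P$, and the cycle moves their crossing through $j_1,j_2,j_3$. Number the flips
accordingly. Then $(a_1,a_2,a_3)=(0,0,2)$ and $\beta_1=\beta_2=-\beta_3$, so $b_3=b_1+b_2$ by
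\eqref{closed}. We obtain
\[
J_P(y)=2(y_1+y_3)(y_2+y_3),\qquad b_1(y_1+y_3)+b_2(y_2+y_3)=0,
\]
and the claim follows because $b_1,b_2>0$.

Now suppose that the roots span a plane. From $\beta_i$ to $\beta_{i+1}$ they turn counterclockwise
by an angle less than a half turn. The sign of the root changes exactly when the two moves from
$A_i$ are both forward or both backward. By Lemma~\ref{lem_greedy} this happens twice. Positive and
negative roots are separated by a line, so the $\beta_i$ make exactly one full turn. Together with
\eqref{closed}, this shows that the vectors $b_i\beta_i$ are the successive sides of a convex
polygon.

Write this polygon as
\[
\Pi(h)=\{v:\ \det(v,\beta_i)\le h_i\text{ for all }i\}.
\]
Its vertex between sides $i$ and $i+1$ is $h_{i+1}\beta_i-h_i\beta_{i+1}$. Subtracting consecutive
vertices and using \eqref{recurrence} gives
\[
b_i=h_{i-1}+a_ih_i+h_{i+1}.
\]
So the area of $\Pi(h)$ is $\frac12\sum_ih_ib_i=\frac12J_P(h)$, and the formula $\frac12J_P$ for the
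area remains valid near $h$. For small $t>0$,
\[
J_P(h\pm ty)=J_P(h)\pm2t\sum_ib_iy_i+t^2J_P(y)=J_P(h)+t^2J_P(y).
\]
Thus $\Pi(h+ty)$ and $\Pi(h-ty)$ have equal areas. Their Minkowski average is contained in
$\Pi(h)$. By the Brunn--Minkowski inequality, the average of two convex sets of equal area has at
least that area. Hence $J_P(y)\le0$.
\end{proof}

\section{Spectral gap and concentration}

\begin{proof}[Proof of Theorem~\ref{th_gap}]
For a contact $j$ of $A$, put $y(A,j)=(G(A^j)-G(A))/b_\phi$ if $j$ is active with flip $\phi$, and
$y(A,j)=0$ otherwise. The square $y(A,j)^2$ depends only on $\phi$, and we call it $y_\phi^2$. The
operator
\[
\mathcal LG(A)=\sum_{j\notin A}p_j\,y(A,j)
\]
generates a Markov chain that is reversible for $\pi$. It is irreducible by Lemma~\ref{lem_greedy}.
Its Dirichlet form $\mathcal E(G)=-\E[G\,\mathcal LG]=\sum_\phi\pi_\phi b_\phi y_\phi^2$ is the
right side of \eqref{poincare}. It suffices to prove that
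\begin{equation}\label{bochner}
\E(\mathcal LG)^2\ge\mathcal E(G)\quad\text{for all }G,
\end{equation}
since then every nonzero eigenvalue of $-\mathcal L$ is at least $1$.

Write $j,j'$ for the two sites of a flip $\phi$. Expanding the square, and using
\eqref{b_formula} in the second line, we have
\begin{align*}
\E(\mathcal LG)^2&=\sum_\phi\pi_\phi(p_j+p_{j'})y_\phi^2
 +2\sum_A\ \sum_{\substack{i<l\\ i,l\notin A}}\pi(A)\,p_ip_l\,y(A,i)\,y(A,l),\\
\mathcal E(G)&=\sum_\phi\pi_\phi(p_j+p_{j'})y_\phi^2
 +\sum_{\phi=\{A,A'\}}\ \sum_{l\notin A\cup A'}\pi_\phi\,p_l\,a_\phi(l)\,y_\phi^2 .
\end{align*}
The first sums agree. Each remaining term involves a set $P$ of $\ell+2$ sites, namely
$A\cup\{i,l\}$ or $A\cup A'\cup\{l\}$, and carries the factor $\pi_P=Z^{-1}\prod_{l\in P}p_l$. Sets
$P$ for which $\Gamma_P$ has no edge contribute nothing.

For any other $P$, use the notation of Section~3 and put $y^P_i=(G(A_i)-G(A_{i-1}))/b_i$. The
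values of $y(A_i,\cdot)$ at the two contacts in $P$ have product $-y_i^Py_{i+1}^P$, or $0$ if $A_i$
is an end of a path. Therefore
\[
\E(\mathcal LG)^2-\mathcal E(G)=-\sum_P\pi_P\,J_P(y^P).
\]
On a cycle we have $\sum_ib_iy_i^P=0$. So Lemmas~\ref{lem_path} and \ref{lem_cycle} give
\eqref{bochner}.

If $w$ is the reverse permutation then all contacts are active, and Lemma~\ref{lem_flip}(4) gives
$\mathcal LB=-B$. Every flip changes $B$, so some coordinate of $B$ is a nonconstant function
attaining equality.
\end{proof}

To apply \eqref{poincare} we need to know that lenses are not too large on average. This will come
from a summation by parts, in which the inactive contacts have a favorable sign. A \df{run} is a
word of the form $(n-1,n-2,\dots,k)$.

\begin{proposition}\label{prop_conc}
Let $Q$ be a concatenation of $m$ runs, with weights that are at most $p_*$ and are unimodal along
each run. Suppose that there are $N$ chambers, each of curvature at least $K_*>0$. Let $\tau>0$
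satisfy $\tau\ge N$ and $\tau^2\ge mNp_*/K_*$. If $|G(A)-G(A')|\le|\phi|$ for every flip
$\phi=\{A,A'\}$, then
\[
\E\,e^{(G-\E G)/\tau}\le2 .
\]
\end{proposition}

\begin{proof}
We first bound $B$. Within a run, the lower wire at one contact is the upper wire at the next. So
the roots of the contacts in a run have the form $\e_{r_1}-\e_{r_0},\ \e_{r_2}-\e_{r_1},\dots$. The
$\ell^1$ norm of their weighted sum is at most the total variation of the sequence of their
weights, padded with a zero at each end. By unimodality this is at most $2p_*$. Hence
$\|B(A)\|_1\le2mp_*$.

Let $S(A)=\sum_Vu_V(A)$. Its coordinates lie in $[0,N]$, and those of $B(A)$ sum to zero, so
\begin{equation}\label{BS}
\sum_{j\notin A}p_j\,\langle\rho(A,j),S(A)\rangle=\langle B(A),S(A)\rangle
\le\frac N2\,\|B(A)\|_1\le mNp_* .
\end{equation}
At an inactive contact the lower wire stays below the upper one throughout $Q$. Its term on the
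left of \eqref{BS} is thus nonnegative and may be dropped.

Fix $0<\lambda\le1/\tau$ and let $\psi=e^{\lambda(G-\E G)}$. Multiply \eqref{BS} by $\pi(A)\psi(A)$,
sum over $A$, and collect the two terms of each flip. This gives
\[
\sum_{\phi=\{A,A'\}}\pi_\phi\,\bigl(\psi(A)\,s-\psi(A')\,s'\bigr)\le mNp_*\,\E\psi ,
\]
where $s=\langle\beta,S(A)\rangle$, $s'=\langle\beta,S(A')\rangle$, and $\beta$ is the root of the
flipped contact of $A$. We have $|s|,|s'|\le N$, and $s-s'=2|\phi|$ by Lemma~\ref{lem_flip}(3). Put
$\psi_\phi=(\psi(A)+\psi(A'))/2$. The elementary inequality
\begin{equation}\label{logmean}
|e^a-e^b|\le|a-b|\,(e^a+e^b)/2
\end{equation}
gives $|\psi(A)-\psi(A')|\le\lambda|\phi|\psi_\phi$. Since $\lambda N\le1$,
\[
\psi(A)s-\psi(A')s'=\psi_\phi\,(s-s')+\bigl(\psi(A)-\psi(A')\bigr)\frac{s+s'}2\ \ge\ |\phi|\,\psi_\phi .
\]
We conclude that
\begin{equation}\label{lens_bound}
\sum_\phi\pi_\phi\,|\phi|\,\psi_\phi\le mNp_*\,\E\psi .
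\end{equation}

By \eqref{logmean} again, $\bigl(\sqrt{\psi(A)}-\sqrt{\psi(A')}\bigr)^2\le
\lambda^2|\phi|^2\psi_\phi/4$. Also $b_\phi\ge K_*|\phi|$. So Theorem~\ref{th_gap} and
\eqref{lens_bound} yield
\[
\Var\sqrt\psi\le\frac{\lambda^2\tau^2}{4}\,\E\psi .
\]
We finish with the iteration of Aida and Stroock \cite{AS}. With $\Lambda(\lambda)=\E\psi$, the
last inequality reads
\[
\Lambda(\lambda)\le(1-\lambda^2\tau^2/4)^{-1}\Lambda(\lambda/2)^2 .
\]
Since $\Lambda'(0)=0$, we have $\Lambda(\lambda/2^k)^{2^k}\to1$ as $k\to\infty$. Hence
\[
\log\Lambda(1/\tau)\le-\sum_{k\ge0}2^k\log(1-4^{-k-1})
\le\frac43\sum_{k\ge0}2^k4^{-k-1}=\frac23<\log2 .\qedhere
\]
\end{proof}

\section{Proofs of the main results}

We embed the reduced word in a long periodic word $Q$, for which the curvature of a chamber is
exactly the concavity of the weights at its level.

\begin{proof}[Proof of Theorem~\ref{th_conc}]
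Let $Q$ consist of $m\ge\ell+1$ copies of the run $(n-1,\dots,1)$, and let $p_j=c_{q_j}$. These
weights are unimodal along each run. There is one chamber for each level $k$ and each pair of
consecutive runs, and its curvature is $2c_k-c_{k-1}-c_{k+1}$. So $N\le mn$, and we may take
$p_*/K_*=n^2/\kappa$ and $\tau=mn\sqrt{n/\kappa}$ in Proposition~\ref{prop_conc}.

For a state $A$, let $x^A_r(t)$ be the position of wire $r$ after $\lfloor mt\rfloor$ runs, divided
by $n$. A flip $\phi=\{A,A'\}$ moves only two wires. Between two consecutive runs, each of them is
displaced by the number of chambers of the lens lying there. Hence
\[
\sum_r\int_0^1|x^A_r(t)-x^{A'}_r(t)|\,dt=\frac{2|\phi|}{mn}.
\]
Applying the proposition to $\pm\frac{mn}2G(x^A)$ gives
\begin{equation}\label{expmoment}
\E\exp\biggl(\pm\frac{G(x^A)-\E G(x^A)}{2\sqrt{n/\kappa}}\biggr)\le2 .
\end{equation}

Now let $m\to\infty$ with $w$ fixed. A state is determined by a reduced word together with the
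indices $i_1\le\dots\le i_\ell$ of the runs containing its letters. For each word, all
$\binom m\ell$ strictly increasing sequences of indices are allowed, and only $O(m^{\ell-1})$
sequences have a tie. So the word and the vector $(i_1,\dots,i_\ell)/m$ converge jointly in law to a
$c$-random reduced word and an independent ordered sample of $\ell$ uniform points of $[0,1]$. Let
$\nu(t)$ be the number of these points in $[0,t]$, and put $\tilde x_r(t)=X_r(\nu(t))/n$. Since
$G(\tilde x)$ is a bounded continuous function of the points, \eqref{expmoment} holds with
$\tilde x$ in place of $x^A$.

Let $\bar G$ be the conditional expectation of $G(\tilde x)$ given the word. By Jensen's
inequality it satisfies the same exponential bounds, so
\[
\P\bigl(|\bar G-\E\bar G|\ge2u\sqrt{n/\kappa}\bigr)\le4e^{-u}.
\]
Finally, each swap moves two particles by one step, and $\nu(t)$ is binomial with parameters $\ell$
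and $t$. Therefore
\[
|\bar G-G(x)|\le\frac2n\int_0^1\E\bigl|\nu(t)-\lfloor\ell t\rfloor\bigr|\,dt
\le\frac2n\Bigl(\frac{\sqrt\ell}2+1\Bigr)\le2 .
\]
So $G(x)-\E G(x)$ and $\bar G-\E\bar G$ differ by at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_lln}]
Let $\eta=1/\lceil13d/\delta\rceil$. We show that the probability in the theorem is at most
\begin{equation}\label{target}
4\eta^{-3d}\exp\bigl(-\eta^4\sqrt{\kappa n}/4\bigr).
\end{equation}
We may assume $n\eta^4\ge8$, since otherwise \eqref{target} exceeds $1$. In particular
$1/n\le\eta$.

The function $F$ has a deterministic modulus of continuity. Suppose that $k$ particles are at or
below $z$ at time $t$ and above $z$ at time $t'$. Then $k$ others do the opposite, and all $k^2$ of
the resulting pairs swap in between. So $k^2\le\ell|t-t'|+1$, and the fraction of particles that
change sides is at most $2\sqrt{|t-t'|}+2/n$. Replacing $z$ by $z'$ at a fixed time affects a
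fraction at most $|z-z'|+1/n$.

Divide $[0,1]^d\times[0,1]^d$ into $\eta^{-3d}$ boxes, with side $\eta^2$ in each $t_i$ and side
$\eta$ in each $z_i$. On each box, $F$ differs from its average $\bar F$ by at most $6d\eta$, and
the same holds for $\E F$ and $\E\bar F$. For the box
$\prod_iI_i\times\prod_i[z_i,z_i+\eta]$ we have
\[
\bar F=\frac1n\sum_{r=1}^n\ \prod_{i=1}^d\ \frac1{\eta^2}\int_{I_i}g_i(x_r(t))\,dt ,
\]
where $g_i$ equals $1$ up to $z_i$, equals $0$ from $z_i+\eta$ on, and is linear in between. Each
factor lies in $[0,1]$ and is $\eta^{-3}$-Lipschitz in $x_r\in L^1$. So $G=n\eta^3\bar F/d$
satisfies the hypothesis of Theorem~\ref{th_conc}. With $u=\eta^4\sqrt{\kappa n}/4$ we have
$4+2u\sqrt{n/\kappa}\le n\eta^4$, and hence
\[
\P\bigl(|\bar F-\E\bar F|\ge d\eta\bigr)\le4e^{-u}.
\]
If this event occurs for no box, then $\sup|F-\E F|\le13d\eta\le\delta$. A union bound gives
\eqref{target}.
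\end{proof}

\section{Volume-weighted pipe dreams have a deterministic shape}

\begin{proof}[Proof of Theorem~\ref{th_pipe}]
Pipe dreams are the states of the word $Q$ whose $i$th run is $(n-1,\dots,i)$, for $1\le i<n$. Give
the cell $(i,j)$ the weight $q^{j-i}$, where $q=e^{\theta/n}$. The weights are monotone along each
run and are at most $e^{|\theta|}$.

A chamber joins two cells $(i,j)$ and $(i+1,j-1)$. The cells between them with an adjacent letter
are $(i,j-1)$ and, if it exists, $(i+1,j)$. So its curvature is at least
\[
q^{j-i-1}\,(q+q^{-1}-2)\ \ge\ e^{-|\theta|}\,\theta^2/n^2 .
\]
Since $m\le n$ and $N\le n^2$, Proposition~\ref{prop_conc} applies with
$\tau=e^{|\theta|}|\theta|^{-1}n^{5/2}$.

For $1\le i<k<n$, the set $\{r:w_i^{-1}(r)\le k\}$ consists of the wires below the chamber at level
$k$ between rows $i$ and $i+1$. For all other $(i,k)$ this set is the same in every state. So a flip
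$\phi$ changes $H(i,k,a)$ by at most $1/n$, and only for $|\phi|$ pairs $(i,k)$. Moreover, $H$
changes by at most $1/n$ when one of its arguments changes by $1$.

Let $\eta=\delta/25$. We may assume $\eta n\ge1$, since otherwise the asserted bound is trivial for
suitable constants. Split the range of each argument into at most $1/\eta$ intervals, each
containing between $\eta n$ and $4\eta n$ integers. On each of the resulting boxes, $H$ differs from
its average $\bar H$ by at most $12\eta$. A flip changes $\bar H$ by at most $|\phi|/(\eta^2n^3)$.
Applying Proposition~\ref{prop_conc} to $\pm\eta^2n^3\bar H$ gives
\[
\P\bigl(|\bar H-\E\bar H|\ge\eta\bigr)\le4\exp\bigl(-\eta^3\,|\theta|\,e^{-|\theta|}\sqrt n\bigr).
\]
If this event occurs for no box, then $\max|H-\E H|\le25\eta=\delta$. A union bound over the at
most $\eta^{-3}$ boxes completes the proof.
\end{proof}

\end{document}
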